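\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumerate}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{assumption}[proposition]{Assumption}
\newtheorem{RHproblem}[proposition]{RH problem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\title[The Riemann--Hilbert representation for the NLS Robin problem]
{A short proof of the Riemann--Hilbert representation for the NLS Robin problem on the half-line}
\author{Claude}
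\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee and Lenells proved that the solution of the nonlinear Schr\"odinger equation on the half-line, with a Robin boundary condition and initial data in $H^{1,1}(\RR_+)$, can be recovered from a Riemann--Hilbert problem determined by the data. We give a short, self-contained proof for both signs of the nonlinearity. Testing the weak solution against products of eigenfunctions yields a linear ODE in time for the spectral functions, after which the solution of the Riemann--Hilbert problem can be written down. The argument needs no smooth solutions, no approximation of the solution, and no existence theory for Riemann--Hilbert problems. It also shows that the solvability hypothesis imposed by Lee and Lenells in the defocusing case always holds.
\end{abstract}

\maketitle

\section{Introduction}

The nonlinear Schr\"odinger (NLS) equation
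\begin{equation}\label{NLS}
iu_t+u_{xx}-2\lambda|u|^2u=0,\qquad \lambda=\pm1,
\end{equation}
is called focusing if $\lambda=-1$ and defocusing if $\lambda=1$. On the line it is solved by inverse scattering \cite{ZS,AKNS}. It remains integrable on the half-line $x\ge0$ under the Robin condition
\begin{equation}\label{Robin}
u_x(0,t)+qu(0,t)=0,\qquad q\in\RR,
\end{equation}
as Sklyanin observed \cite{Sk}. One approach to this initial-boundary value problem extends the solution to the line by a B\"acklund transformation \cite{BT,Ha,DP}. Another applies the unified transform of Fokas \cite{F,FIS,IS}.

Following the second approach, Lee and Lenells \cite[Theorem 1]{LL} expressed the weak solution with data in $H^{1,1}(\RR_+)$ through a Riemann--Hilbert (RH) problem on the real axis. All their long-time asymptotic results rest on this representation theorem. The purpose of this paper is to prove it by elementary means.

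\subsection{Description of the main result}
Theorem \ref{mainth} below is \cite[Theorem 1]{LL} with one hypothesis deleted. When $\lambda=1$ and $q>0$, the RH problem has a pair of poles to which the usual vanishing lemma does not apply, and its solvability for all $x,t\ge0$ is assumed in \cite{LL}. Here solvability is part of the conclusion. In the defocusing case the representation therefore holds for every $u_0\in H^{1,1}(\RR_+)$ and every $q\neq0$, and the same hypothesis can be deleted from \cite[Theorem 3]{LL}. We do not revisit the asymptotic analysis itself.

\subsection{Methods}
The proof in \cite{LL} passes from the RH problem to the solution. For Schwartz data, it solves the RH problem by a vanishing lemma, derives \eqref{NLS} by dressing, and verifies \eqref{Robin} using a symmetry from \cite{IS} and a steepest descent argument. It then reaches $H^{1,1}$ by density. This last step requires the reflection coefficient, the poles, the RH solution, and the NLS flow to depend continuously on the data.

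We go in the opposite direction and build the RH solution $m$ from the solution $u$. The second column of $m$ is the Jost solution. The first is obtained by reflecting the Jost solution at $x=0$ and continuing it into $x>0$. This construction is known for more regular solutions. It goes back to Sklyanin's double-row monodromy matrix, from which Zhang \cite{Zh} developed an inverse scattering transform for smooth focusing solutions. The resulting formula for $m$ appears, for Schwartz solutions, in \cite[Section 4.3]{LL}. The work closest to ours is that of Antonopoulou, Chatziafratis, and Kamvissis, who use the construction to study a forced focusing Robin problem \cite[Lemmas 4.3, 4.4, and 4.8]{ACK}. They take $H^2$ data compatible with the boundary condition, construct strong solutions, justify differentiating the Jost solution in $t$, and apply the zero curvature equation.

For data in $H^{1,1}$, neither $u_t$ nor $u_{xx}$ need be a function, and $u_x(0,t)$ need not be defined at a given time. The main point of this paper is that one can nevertheless avoid any detour through regular solutions. The change in the spectral functions between two times is exactly the integral of the change in $u$ against products of eigenfunctions. For nonreal values of the spectral parameter these products lie in $H^1$, so they are admissible test functions, and the integrand they produce is an exact derivative. This one computation (Lemma \ref{keylemma}) replaces the theory of strong solutions, the zero curvature equation, and the passage to the limit. Two smaller savings are that the jump and residue conditions are checked only for one explicit matrix, at $x=t=0$, and that the poles in the defocusing case are counted by Rouch\'e's theorem.

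Wronskian formulas for two potentials and the differential equations for squared eigenfunctions are classical \cite{AKNS,CD,K}; what we add is their use in the weak form of the Robin problem. Related evolution equations for Weyl functions of classical solutions are found in \cite{Sa}. The references serve only to assign credit. The proofs use nothing beyond textbook analysis, and they include the existence and uniqueness of $u$.

\subsection{Organization of the paper}
Section \ref{mainsec} contains the statement of the theorem. Section \ref{spectralsec} treats the spectral problem at a fixed time, and Section \ref{timesec} its time dependence. The theorem is proved in Section \ref{proofsec}. The weak solution is constructed in Appendix \ref{appendix}.

\subsection{Notation}
\begin{enumerate}[$-$]
\item Function spaces and unmarked integrals are over $\RR_+=[0,\infty)$. We write $\|\cdot\|_p$ for the $L^p$ norm and $(f,g)=\int f\bar g\,dx$.
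\item $H^{1,1}=\{f\in H^1: xf\in L^2\}$, with its natural norm. It embeds continuously in $L^1$. Each $f\in H^1$ is continuous, tends to zero at infinity, and satisfies
\begin{equation}\label{agmon}
\|f\|_\infty^2\le2\|f\|_2\|f'\|_2.
\end{equation}
\item $\CC_\pm=\{\pm\im k>0\}$, $\sigma_3=\diag(1,-1)$, $e_1,e_2$ is the standard basis of $\CC^2$, and $[A]_j$ is the $j$th column of $A$.
\item For a scalar function on $\bar\CC_+$, we put $f^\sharp(k)=\overline{f(-\bar k)}$.
\item For a $2\times2$ matrix function, we put
\[
A^\star(k)=J\,\overline{A(\bar k)}\,J^{-1}
=\begin{pmatrix}\overline{A_{22}(\bar k)}&\lambda\overline{A_{21}(\bar k)}\\[2pt]
\lambda\overline{A_{12}(\bar k)}&\overline{A_{11}(\bar k)}\end{pmatrix},
\qquad J=\begin{pmatrix}0&1\\ \lambda&0\end{pmatrix}.
\]
Thus $A^{\star\star}=A$ and $(AB)^\star=A^\star B^\star$.
\end{enumerate}

\subsection{Definition of global solutions}
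Let $H_q$ be the operator $-d^2/dx^2$ on $\{f\in H^2: f'(0)+qf(0)=0\}$. It is the self-adjoint operator associated with the form
\[
h(f,g)=\int f'\bar g'\,dx-qf(0)\overline{g(0)},\qquad f,g\in H^1.
\]
By \eqref{agmon}, $h(f,f)+c\|f\|_2^2$ is comparable to $\|f\|_{H^1}^2$ for large $c$. Hence $e^{-itH_q}$, which preserves $h$ and the $L^2$ norm, is a bounded, strongly continuous group on $H^1$.

\begin{definition}\label{weakdef}
A \emph{global weak solution} of \eqref{NLS}--\eqref{Robin} with initial data $u_0\in H^{1,1}$ is a function $u\in C([0,\infty),H^{1,1})$ such that
\begin{equation}\label{duhamel}
u(t)=e^{-itH_q}u_0-i\int_0^te^{-i(t-s)H_q}F(s)\,ds,\qquad F\coloneqq2\lambda|u|^2u.
\end{equation}
\end{definition}

The arXiv text of \cite{LL} prints this formula with $H_q/2$ and $F/2$, which amounts to replacing $t$ by $t/2$. The normalization \eqref{duhamel} is the one that agrees with \eqref{NLS} and with the RH problem of \cite{LL}.

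\section{Main result}\label{mainsec}

For a potential $f\in H^{1,1}$ and $k\in\bar\CC_+$, the Jost solution $\psi=(\psi_1,\psi_2)^T$ is the bounded solution of
\begin{equation}\label{psieq}
\psi_1(x)=-\int_x^\infty e^{2ik(y-x)}f(y)\psi_2(y)\,dy,\qquad
\psi_2(x)=1-\lambda\int_x^\infty\overline{f(y)}\psi_1(y)\,dy.
\end{equation}
It is the second column of the matrix called $\mu$ in \cite{LL}. Taking $f=u_0$, we set
\begin{gather}
b(k)=\psi_1(0,k),\qquad a(k)=\psi_2(0,k),\label{abdef}\\
\Delta(k)=(2k-iq)a(k)a^\sharp(k)+\lambda(2k+iq)b(k)b^\sharp(k),\qquad k\in\bar\CC_+,\label{Deltadef}\\
r(k)=\frac{(2k-iq)\overline{b(k)a(-k)}+(2k+iq)\overline{a(k)b(-k)}}{\Delta(k)},\qquad k\in\RR.\label{rdef}
\end{gather}
The following is the genericity condition of \cite{LL}.

\begin{assumption}\label{generic}
The function $\Delta$ has no real zeros, its zeros in $\CC_+$ are simple, and $a$ vanishes at none of them.
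\end{assumption}

\begin{proposition}[Zeros of $\Delta$]\label{zeroprop}
Let $u_0\in H^{1,1}$ and $q\in\RR\setminus\{0\}$. Then $\Delta$ is continuous on $\bar\CC_+$ and analytic in $\CC_+$, and $\Delta(k)/(2k)\to1$ as $k\to\infty$ in $\bar\CC_+$. If $\lambda=1$, then Assumption \ref{generic} holds, and $\Delta$ has one zero if $q>0$ and none if $q<0$.
\end{proposition}

\begin{proposition}[Existence and uniqueness]\label{gwp}
For $\lambda=\pm1$, $q\in\RR$, and $u_0\in H^{1,1}$, there is exactly one global weak solution with initial data $u_0$.
\end{proposition}

These propositions are proved in Section \ref{zerosec} and Appendix \ref{appendix}, respectively.

\subsection{Representation theorem}
Under Assumption \ref{generic}, Proposition \ref{zeroprop} shows that $\Delta$ has finitely many zeros $\xi_1,\dots,\xi_M\in\CC_+$, $M\ge0$. With $\dot\Delta=d\Delta/dk$, let
\begin{equation}\label{cjdef}
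c_j=-\frac{\lambda b^\sharp(\xi_j)}{a(\xi_j)}\,\frac{2\xi_j+iq}{\dot\Delta(\xi_j)},
\qquad \theta(k)=kx+2k^2t.
\end{equation}

\begin{RHproblem}\label{RH}
Given $x,t\ge0$, find a $2\times2$ matrix $m(k)=m(x,t,k)$ such that:
\begin{enumerate}[$(a)$]
\item $m$ is analytic off $\RR\cup\{\xi_j,\bar\xi_j\}_1^M$.
\item $m$ extends continuously to $\RR$ from $\CC_\pm$, and its boundary values $m_\pm$ obey
\[
m_+=m_-v,\qquad
v=\begin{pmatrix}1-\lambda|r|^2&\bar re^{-2i\theta}\\-\lambda re^{2i\theta}&1\end{pmatrix}.
\]
\item $[m]_1$ has at most a simple pole at $\xi_j$, $[m]_2$ has at most a simple pole at $\bar\xi_j$, the other column is analytic at each of these points, and
\[
\Res_{k=\xi_j}[m]_1=c_je^{2i\theta(\xi_j)}[m(\xi_j)]_2,\qquad
\Res_{k=\bar\xi_j}[m]_2=\lambda\bar c_je^{-2i\theta(\bar\xi_j)}[m(\bar\xi_j)]_1.
\]
\item $m(k)\to I$ as $k\to\infty$.
\end{enumerate}
\end{RHproblem}

\begin{theorem}[Representation of the weak solution]\label{mainth}
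Let $\lambda=\pm1$, $q\in\RR\setminus\{0\}$, and $u_0\in H^{1,1}(\RR_+)$. In the focusing case, let Assumption \ref{generic} hold. Then RH problem \ref{RH} has exactly one solution for all $x,t\ge0$. The unique global weak solution of \eqref{NLS}--\eqref{Robin} with initial data $u_0$ is given by
\begin{equation}\label{recover}
u(x,t)=2i\lim_{k\to\infty}k\,m_{12}(x,t,k),\qquad x,t\ge0,
\end{equation}
where $k\to\infty$ in either half-plane, nontangentially to $\RR$.
\end{theorem}
\begin{proof}
The proof occupies Section \ref{proofsec}.
\end{proof}

\section{The spectral problem at a fixed time}\label{spectralsec}

\subsection{Two Volterra equations}
The material in this subsection is standard. Besides $\psi$, we need the solution $\varphi$ with a prescribed value $\varphi(0)=p\in\CC^2$, defined by
\begin{equation}\label{phieq}
\varphi_1(x)=p_1+\int_0^xf(y)\varphi_2(y)\,dy,\qquad
\varphi_2(x)=p_2e^{2ikx}+\lambda\int_0^xe^{2ik(x-y)}\overline{f(y)}\varphi_1(y)\,dy.
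\end{equation}
Differentiating \eqref{psieq} and \eqref{phieq} gives
\begin{equation}\label{odes}
\varphi_1'=f\varphi_2,\quad \varphi_2'=2ik\varphi_2+\lambda\bar f\varphi_1,\qquad
\psi_1'=-2ik\psi_1+f\psi_2,\quad \psi_2'=\lambda\bar f\psi_1.
\end{equation}
Equivalently, the matrix $\mu=(\varphi,\psi)$ solves
\begin{equation}\label{xpart}
\mu_x+ik[\sigma_3,\mu]=\mathsf U\mu,\qquad
\mathsf U=\begin{pmatrix}0&f\\ \lambda\bar f&0\end{pmatrix}.
\end{equation}

\begin{lemma}\label{volterra}
Let $f\in H^{1,1}$ and $k\in\bar\CC_+$.
\begin{enumerate}[$(a)$]
\item Equations \eqref{psieq} and \eqref{phieq} have unique bounded solutions. As $x\to\infty$, $\psi\to e_2$ and $\varphi_1$ has a finite limit. The function $\psi(x,\cdot)$ is continuous on $\bar\CC_+$ and analytic in $\CC_+$. The map $f\mapsto\psi(\cdot,k)$ is continuous from the $L^1$ norm to the $L^\infty$ norm.
\item Let $k\to\infty$ and $p=p(k)\to e_1$. Then $(\varphi,\psi)\to I$ uniformly in $x$. If also $|k|/\im k$ stays bounded, then
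\begin{equation}\label{limits}
2ik\psi_1(x)\to f(x)\quad(x\ge0),\qquad
-2ik\varphi_2(x)\to\lambda\overline{f(x)}\quad(x>0).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each system has the form $z=z^0+K_fz$, where $K_f$ is a Volterra operator whose kernel has norm at most $|f(y)|$. On $L^\infty$ we therefore have $\|K_f^n\|\le\|f\|_1^n/n!$. So $z=\sum_{n\ge0}K_f^nz^0$ is the unique bounded solution, and
\begin{equation}\label{neumann}
\|z\|_\infty\le e^{\|f\|_1}\|z^0\|_\infty,\qquad
\|z-z^0\|_\infty\le e^{\|f\|_1}\|K_fz^0\|_\infty.
\end{equation}
The series for $\psi$ converges uniformly in $k$, which gives continuity and analyticity. Continuity in $f$ follows from $\|K_f-K_{\tilde f}\|\le\|f-\tilde f\|_1$. The limits as $x\to\infty$ are read off from the equations.

(b) By linearity in $p$ and the first bound in \eqref{neumann}, it suffices to prove the first claim for $p=e_1$. Up to sign, the only nonzero entry of $K_fz^0$ is then
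\[
\int_x^\infty e^{2ik(y-x)}f(y)\,dy\qquad\text{or}\qquad\int_0^xe^{2ik(x-y)}\overline{f(y)}\,dy.
\]
These integrals are bounded by $\|f\|_1$, and for a step function they are $O(1/k)$ uniformly in $x$. Hence they tend to zero uniformly for every $f\in L^1$, and the second bound in \eqref{neumann} gives the claim.

Next put $\kappa(y)=-2ike^{2iky}$. Then
\[
2ik\psi_1(x)=\int_0^\infty\kappa(y)(f\psi_2)(x+y)\,dy,\qquad
-2ik\varphi_2(x)=p_2\kappa(x)+\lambda\int_0^x\kappa(y)(\bar f\varphi_1)(x-y)\,dy.
\]
Since $\int\kappa=1$ and $\int_\delta^\infty|\kappa|=e^{-2\delta\im k}|k|/\im k$ for $\delta\ge0$, the kernel $\kappa$ is an approximate identity. Moreover, $\kappa(x)\to0$ for $x>0$, the function $f$ is bounded and continuous, and $\psi_2,\varphi_1\to1$ uniformly. This proves \eqref{limits}.
\end{proof}

\subsection{Proof of Proposition \ref{zeroprop}}\label{zerosec}
The first assertion follows from Lemma \ref{volterra}, which gives in particular $a\to1$ and $b\to0$. By \eqref{odes}, $(|\psi_2|^2-\lambda|\psi_1|^2)'=-4\lambda(\im k)|\psi_1|^2$, and so
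\begin{equation}\label{unimod}
|a|^2-\lambda|b|^2=1\ \text{ on }\RR,\qquad
|a|^2-|b|^2\ge1\ \text{ on }\bar\CC_+\text{ if }\lambda=1.
\end{equation}
Let $\lambda=1$. Then $a$ has no zeros in $\bar\CC_+$. The inequality
\[
|(2k+iq)bb^\sharp|<|(2k-iq)aa^\sharp|
\]
holds for large $|k|$, and it holds on $\RR$ because $|2k+iq|=|2k-iq|\neq0$ there. Thus $\Delta$ has no real zeros. By Rouch\'e's theorem on a large half-disk, $\Delta$ has as many zeros in $\CC_+$, counted with multiplicity, as $(2k-iq)aa^\sharp$. That number is one if $q>0$ and zero if $q<0$. \qed

\section{Time dependence of the spectral functions}\label{timesec}

\subsection{Test functions}
The equation enters only through the following differentiation rule.

\begin{lemma}\label{testlemma}
Let $u\in C([0,T),H^1)$ satisfy \eqref{duhamel}. If $\eta_s\to\eta$ in $H^1$ as $s\to t$, then
\[
\lim_{s\to t}\int\frac{u(s)-u(t)}{s-t}\,\eta_s\,dx=L_t(\eta)\coloneqq
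-i\int\big(u_x\eta_x+2\lambda|u|^2u\eta\big)\,dx+iq\,u(0,t)\eta(0),
\]
where $u=u(t)$ on the right.
\end{lemma}

\begin{proof}
By \eqref{duhamel}, $w(t)=e^{itH_q}u(t)$ is a $C^1$ curve in $H^1$, with
\begin{equation}\label{wdot}
w_t=-ie^{itH_q}F.
\end{equation}
For $f$ and $g$ in the form domain $H^1$, the spectral theorem gives $\frac{d}{dt}(e^{-itH_q}f,g)=-ih(e^{-itH_q}f,g)$. For fixed $\eta\in H^1$, the product rule now yields
\[
\frac{d}{dt}(u,\bar\eta)=-ih(u,\bar\eta)-i(F,\bar\eta)=L_t(\eta).
\]
The integral in the lemma is therefore the mean of $L_\tau(\eta_s)$ over $\tau$ between $t$ and $s$. It tends to $L_t(\eta)$ because $L_\tau(\eta)$ is jointly continuous in $(\tau,\eta)\in[0,T)\times H^1$.
\end{proof}

\subsection{The equation at the boundary}
From now on, $u$ is the global weak solution and $g(t)=u(0,t)$, which is a continuous function. Let $a(t,k)$ and $b(t,k)$ be the functions \eqref{abdef} for the potential $u(t)$, and define
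\[
W(t,k)=\begin{pmatrix}(2k-iq)a^\sharp&b\\-\lambda(2k+iq)b^\sharp&a\end{pmatrix},\qquad
\mathsf V(t,k)=\begin{pmatrix}-i\lambda|g|^2&(2k-iq)g\\ \lambda(2k+iq)\bar g&i\lambda|g|^2\end{pmatrix}.
\]
Note that $\det W(0,k)=\Delta(k)$. For smooth solutions, the next equation is the $t$-part of the Lax pair at $x=0$, with $u_x$ eliminated by \eqref{Robin}.

\begin{lemma}\label{keylemma}
For each $k\in\CC_+$, the matrix $W$ is differentiable in $t\ge0$, and
\begin{equation}\label{tpart}
W_t+2ik^2[\sigma_3,W]=\mathsf VW.
\end{equation}
\end{lemma}

\begin{proof}
Fix $t\ge0$ and $p\in\CC^2$. Let $\varphi$ and $\psi$ belong to the potential $u=u(t)$, and let $\psi^s$ be the Jost solution for $u(s)$. By \eqref{odes},
\[
(\varphi_1\psi_2^s-\varphi_2\psi_1^s)_x
=-(u(s)-u(t))\,\varphi_2\psi_2^s+\overline{(u(s)-u(t))}\,\lambda\varphi_1\psi_1^s.
\]
We integrate over $\RR_+$ and use Lemma \ref{volterra}(a) at infinity:
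\begin{equation}\label{wronskian}
p_1a(s)-p_2b(s)=\varphi_1(\infty)
+\int\Big[(u(s)-u(t))\,\varphi_2\psi_2^s-\overline{(u(s)-u(t))}\,\lambda\varphi_1\psi_1^s\Big]dx.
\end{equation}
In particular, $\varphi_1(\infty)=p_1a(t)-p_2b(t)$.

We check that Lemma \ref{testlemma} applies to this integral. Since $\im k>0$, we have $e^{2ikx}\in L^1\cap L^2$. Young's inequality in \eqref{psieq} and \eqref{phieq} gives $\varphi_2,\psi_1^s\in L^2$, and then \eqref{odes} gives $\varphi_x,\psi^s_x\in L^2$. As $s\to t$, we have $u(s)\to u(t)$ in $L^1\cap L^2$, and hence $\psi^s\to\psi$ in $L^\infty$. The same two steps then show that $\psi_1^s\to\psi_1$ and $\psi_x^s\to\psi_x$ in $L^2$. Consequently
\[
\varphi_2\psi_2^s\to P\coloneqq\varphi_2\psi_2,\qquad
\lambda\varphi_1\psi_1^s\to Q\coloneqq\lambda\varphi_1\psi_1\qquad\text{in }H^1.
\]
So \eqref{wronskian} is differentiable at $s=t$, with derivative $L_t(P)-\overline{L_t(\bar Q)}$. Since $p$ is arbitrary, $a_t$ and $b_t$ exist, and
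\begin{equation}\label{derivative}
p_1a_t-p_2b_t=iq(uP+\bar uQ)\big|_{x=0}
-i\int\Big[u_xP_x+\bar u_xQ_x+2\lambda|u|^2(uP+\bar uQ)\Big]dx.
\end{equation}

Put $R=\varphi_1\psi_2+\varphi_2\psi_1$. From \eqref{odes},
\[
P_x=2ikP+\lambda\bar uR,\qquad Q_x=-2ikQ+\lambda uR,\qquad R_x=2(uP+\bar uQ).
\]
These relations show that the integrand in \eqref{derivative} is $2ik(u_xP-\bar u_xQ)+(\lambda|u|^2R)_x$, and also that $uP_x-\bar uQ_x=ikR_x$. The integrand is thus the $x$-derivative of the locally absolutely continuous function
\[
G=2ik(uP-\bar uQ)+(2k^2+\lambda|u|^2)R.
\]
At infinity, $G$ tends to $2k^2\varphi_1(\infty)=2k^2(p_1a-p_2b)$. At $x=0$ we have $P=p_2a$, $Q=\lambda p_1b$, and $R=p_1a+p_2b$. Inserting these values in \eqref{derivative} and comparing the coefficients of $p_1$ and $p_2$, we find
\[
a_t=\lambda(2k+iq)\bar gb+i\lambda|g|^2a,\qquad
b_t=(2k-iq)ga-(4ik^2+i\lambda|g|^2)b.
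\]
This is the second column of \eqref{tpart}. Applying $\sharp$ gives
\[
a^\sharp_t=-\lambda(2k+iq)gb^\sharp-i\lambda|g|^2a^\sharp,\qquad
b^\sharp_t=-(2k-iq)\bar ga^\sharp+(4ik^2+i\lambda|g|^2)b^\sharp.
\]
Multiplying these two equations by $2k-iq$ and $-\lambda(2k+iq)$, respectively, we obtain the first column.
\end{proof}

\section{Proof of Theorem \ref{mainth}}\label{proofsec}

By Proposition \ref{zeroprop}, Assumption \ref{generic} is in force for both signs of $\lambda$.

\subsection{The solution at $x=t=0$}
Define
\[
m_0(k)=W(0,k)\diag(1/\Delta(k),1),\qquad k\in\CC_+,
\]
and extend $m_0$ to $\CC_-$ by requiring $m_0=m_0^\star$. Then $\det m_0=1$. We claim that $m_0$ satisfies conditions $(a)$--$(c)$ of RH problem \ref{RH} for $x=t=0$.

Condition $(a)$ is clear, and the boundary values are continuous because $\Delta\ne0$ on $\RR$. For real $k$, the matrix $S=\begin{psmallmatrix}\bar a&b\\ \lambda\bar b&a\end{psmallmatrix}$ satisfies $S^\star=S$, and $\det S=1$ by \eqref{unimod}. The definitions \eqref{Deltadef} and \eqref{rdef} say precisely that
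\[
S^{-1}m_{0+}=\begin{pmatrix}1&0\\-\lambda r&1\end{pmatrix},
\qquad\text{and hence, applying $\star$,}\qquad
S^{-1}m_{0-}=\begin{pmatrix}1&-\bar r\\0&1\end{pmatrix}.
\]
Thus $m_{0-}^{-1}m_{0+}=v(0,0,k)$, which is $(b)$.

At $k=\xi_j$, the matrix $W(0,k)$ is singular and $W_{22}=a\ne0$. Therefore $[W]_1=(W_{21}/a)[W]_2$ at this point. Division by $\dot\Delta(\xi_j)$ gives the first residue condition, with $c_j$ as in \eqref{cjdef}. The second follows from $m_0=m_0^\star$.

\subsection{The solution for all $x,t\ge0$}
Let $\mathsf U$ be the matrix in \eqref{xpart} with $f=u(t)$. Define $\Phi(x,t,k)$ by starting from $\Phi(0,0,k)=I$ and solving two linear ODEs, first along the boundary and then at fixed $t$:
\[
\Phi_t=(-2ik^2\sigma_3+\mathsf V)\Phi\quad\text{on }x=0,\qquad
\Phi_x=(-ik\sigma_3+\mathsf U)\Phi\quad\text{for }x\ge0.
\]
No compatibility condition is involved. Both coefficient matrices are continuous in the variable of integration, polynomial in $k$, traceless, and fixed by $\star$. Hence $\Phi$ is entire in $k$, $\det\Phi=1$, and $\Phi^\star=\Phi$. Set
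\begin{equation}\label{mdef}
m(x,t,k)=\Phi(x,t,k)\,m_0(k)\,e^{i\theta\sigma_3}.
\end{equation}
Then $\det m=1$ and $m^\star=m$. An entire left factor does not affect jump or residue conditions, and the right factor inserts exactly the exponentials $e^{\pm2i\theta}$. So $m$ satisfies $(a)$--$(c)$.

\subsection{Behavior at infinity}
Let $k\in\CC_+$ be large. By Lemma \ref{keylemma},
\[
W(t,k)=\Phi(0,t,k)W(0,k)e^{2ik^2t\sigma_3},
\]
since both sides solve \eqref{tpart} and agree at $t=0$. This means that $m(0,t,k)=W(t,k)\diag(1/\Delta(k),1)$. As a function of $x$, the matrix \eqref{mdef} solves \eqref{xpart}. Uniqueness for this ODE gives
\[
m=(\varphi,\psi)\qquad\text{for the potential } f=u(t)\text{ and the vector } p=\frac{[W(t,k)]_1}{\Delta(k)}.
\]
As $k\to\infty$ we have $a(t,k)\to1$, $b(t,k)\to0$, and $\Delta(k)/(2k)\to1$, so that $p\to e_1$. Lemma \ref{volterra}(b) now yields both $(d)$ and \eqref{recover} in $\CC_+$.

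In $\CC_-$, condition $(d)$ follows from $m=m^\star$. The same symmetry reduces \eqref{recover} in $\CC_-$ to the claim that $-2ik\varphi_2(x)\to\lambda\overline{u(x,t)}$ nontangentially in $\CC_+$. For $x>0$ this is the second limit in \eqref{limits}. For $x=0$ it follows from the first, because
\[
-2ik\varphi_2(0)=\lambda\,\frac{2k+iq}{\Delta(k)}\,\big(2ikb(t,k)\big)^\sharp.
\]

\subsection{Uniqueness}
Let $\tilde m$ be any solution of RH problem \ref{RH}. By $(b)$ and Morera's theorem, $\tilde mm^{-1}$ is analytic across $\RR$. By $(c)$, both $m$ and $\tilde m$ become analytic at $\xi_j$ when multiplied on the right by
\[
\begin{pmatrix}1&0\\-c_je^{2i\theta(\xi_j)}/(k-\xi_j)&1\end{pmatrix}.
\]
This matrix and $m$ have determinant one, so the singularity of $\tilde mm^{-1}$ at $\xi_j$ is removable. The same holds at $\bar\xi_j$, with an upper triangular factor. Thus $\tilde mm^{-1}$ is entire and tends to $I$, and Liouville's theorem gives $\tilde m=m$. \qed

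\appendix

\section{Existence and uniqueness of the weak solution}\label{appendix}

We prove Proposition \ref{gwp}. The scheme is the usual one, as in \cite[Theorem 3]{DP} and \cite[Appendix A]{LL}. The idea of reading the conservation laws from the integral equation, without regularizing, is due to Ozawa \cite{O}.

The map $f\mapsto|f|^2f$ is Lipschitz on bounded subsets of $H^1$. By the contraction principle and Gr\"onwall's inequality, \eqref{duhamel} has a unique maximal solution $u\in C([0,T),H^1)$, and $T=\infty$ if $\|u(t)\|_{H^1}$ stays bounded. It remains to prove this bound and the continuity of $t\mapsto xu(t)$ in $L^2$.

Let $\rho$ be real, bounded, and Lipschitz. Apply Lemma \ref{testlemma} with $\eta_s=\rho^2\overline{(u(s)+u(t))}$ and take real parts. This gives
\begin{equation}\label{weighted}
\frac{d}{dt}\|\rho u\|_2^2=4\im\int\rho\rho'\bar uu_x\,dx.
\end{equation}
In particular, $\|u\|_2$ is constant. The choice $\eta_s=\lambda(|u(s)|^2+|u(t)|^2)\overline{(u(s)+u(t))}$, which tends to $2\bar F$, gives in the same way
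\[
\frac{d}{dt}\,\lambda\|u\|_4^4=2\im h(u,F).
\]
On the other hand, \eqref{wdot} shows that
\[
\frac{d}{dt}h(u,u)=\frac{d}{dt}h(w,w)=2\re h(-iF,u)=-2\im h(u,F).
\]
Hence $E=h(u,u)+\lambda\|u\|_4^4$ is constant. By \eqref{agmon},
\[
\|u_x\|_2^2\le E+\big(|q|+\|u_0\|_2^2\big)\|u\|_\infty^2\le E+C\|u_x\|_2,
\]
with $C$ independent of $t$. So the $H^1$ norm is bounded and $T=\infty$.

Finally, take $\rho=\min\{(x-N)_+,n\}$ in \eqref{weighted}. The right-hand side is at most $4\|\rho u\|_2\|u_x\|_{L^2(N,\infty)}$. Integrating and letting $n\to\infty$, we obtain
\[
\|(x-N)_+u(t)\|_2\le\|(x-N)_+u_0\|_2+2\int_0^t\|u_x(s)\|_{L^2(N,\infty)}\,ds.
\]
By dominated convergence, the right-hand side tends to zero as $N\to\infty$, locally uniformly in $t$. Thus $xu(t)$ is a locally uniform limit of the continuous $L^2$-valued functions $\min\{x,N\}u(t)$, and $u\in C([0,\infty),H^{1,1})$. \qed

\end{document}
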